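# A short proof of the Chandler–Vancliff line scheme theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler and Vancliff determined the line scheme of a family of quantum $\mathbb P^3$s by Gröbner basis computations with forty-six polynomials. We give a short proof that can be checked by hand. A general relation of the algebra is a cyclic tridiagonal $4\times4$ matrix. Comparing two of its minors with the transposed minors gives all the components of the line scheme and their multiplicities. The proof works for every nonzero parameter and in every characteristic other than two.

## 1. The theorem and its history

Let $k$ be an algebraically closed field with $\operatorname{char}k\ne2$. Fix $\gamma\in k^\times$ and $i\in k$ with $i^2=-1$. Let $V$ have basis $x_1,\dots,x_4$, and let $R\subset V\otimes V$ be spanned by

$$
\begin{aligned}
r_1&=x_4x_1-ix_1x_4, & r_3&=x_1^2-x_3^2, & r_5&=x_3x_1-x_1x_3+x_2^2,\\
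r_2&=x_3x_2-ix_2x_3, & r_4&=x_2^2-x_4^2, & r_6&=x_4x_2-x_2x_4+\gamma x_1^2 .
\end{aligned}
$$

The algebras $A(\gamma)=k\langle x_1,\dots,x_4\rangle/(R)$ were introduced by Cassidy and Vancliff [CaV]. The member $A(1)$ is due to Shelton and Tingey [ST].

Write $\mathbb P^3=\mathbb P(V^*)$, with coordinate points $e_1,\dots,e_4$. We identify a tensor $\sum T_{jl}\,x_j\otimes x_l$ with the matrix $T=(T_{jl})$, and write $p\in V^*$ as a row vector. The closed points of the *point scheme* are the $p\in\mathbb P^3$ for which the map $R\to V$, $T\mapsto pT$, is not surjective.

Let $G\subset\mathbb P^5$ be the Grassmannian of lines in $\mathbb P^3$, with Plücker equation
$$M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}=0.$$
Let $\mathcal Q\subset V\otimes\mathcal O_G$ be the rank two bundle of linear forms vanishing on the line. As in [SV2] and [ChV, §3.1], the *line scheme* $\mathfrak L\subset G$ is the zero scheme of the $8\times8$ minors of the natural map
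$$\varphi:\mathcal Q\otimes V\longrightarrow \big((V\otimes V)/R\big)\otimes\mathcal O_G .$$

**Theorem.**

**(a)** *The scheme $\mathfrak L$ is reduced. It is the union of the following curves in $G$:*

$$
\begin{array}{lll}
L_1:& M_{23}=M_{24}=M_{34}=0, & M_{12}^3-M_{12}M_{14}^2+i\gamma M_{13}^2M_{14}=0;\\
L_2:& M_{13}=M_{14}=M_{34}=0, & M_{12}^3-M_{12}M_{23}^2-iM_{23}M_{24}^2=0;\\
L_3:& M_{12}=M_{14}=M_{24}=0, & M_{34}^3-M_{23}^2M_{34}-i\gamma M_{13}^2M_{23}=0;\\
L_4:& M_{12}=M_{13}=M_{23}=0, & M_{34}^3-M_{14}^2M_{34}+iM_{14}M_{24}^2=0;\\
L_5:& M_{13}=M_{24}=0, & M_{12}^2+M_{34}^2+\gamma M_{14}M_{23}-M_{14}^2-M_{23}^2=0;\\
L_6:& M_{14}=M_{23}=0, & M_{12}^2+M_{34}^2=0.
\end{array}
$$

**(b)** *The curves $L_1,\dots,L_4$ are smooth plane cubics, and $L_6$ is the union of the two smooth conics given by $M_{12}=\pm iM_{34}$. If $\gamma^2\neq16$, then $L_5$ is a nonplanar elliptic quartic in a $\mathbb P^3$. If $\gamma=4\varepsilon$ with $\varepsilon=\pm1$, then $L_5$ is the union of the two smooth conics given by*
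$$M_{12}-\varepsilon M_{34}=\pm(M_{14}-\varepsilon M_{23}).$$
*Thus $\mathfrak L$ has degree $20$. It has seven irreducible components if $\gamma^2\ne16$, and eight otherwise.*

**(c)** *Each $e_n$ lies on infinitely many lines of $\mathfrak L$. Every other point of the point scheme lies on exactly six, one from each $L_n$.*

### Previous work

In characteristic zero this is the content of Theorems 3.1, 3.3 and 4.1 of Chandler and Vancliff [ChV]. Our $L_1,\dots,L_6$ are their $\mathfrak L_5,\mathfrak L_2,\mathfrak L_4,\mathfrak L_3,\mathfrak L_1,\mathfrak L_6$.

They compute the forty-five minors of $\varphi$ by machine and find their zeros on $G$ by successive Gröbner basis computations. For reducedness they use homological properties of $A(\gamma)$, results of [SV1], the degree and Cohen–Macaulayness of a determinantal variety, and Bézout's theorem.

Chirvasitu, Smith and Vancliff [CSV, §4.2] later obtained degree $20$, and reducedness for generic $\gamma$, in characteristic $\neq2$. They use the same polynomials and further Gröbner basis computations. Tomlin and Vancliff [TV] treat a different family by the method of [ChV]. I know of no earlier proof of the theorem that avoids computer algebra.

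### What is new

The main contribution is the proof. Lemma 1 replaces the forty-five quartics and all the Gröbner bases by four $3\times3$ minors. It also gives generic reducedness, so no degree formula is needed. We use no ring-theoretic property of $A(\gamma)$, and we prove (c) without solving for the point scheme.

The proof gives the full theorem in odd characteristic as well. It also replaces the machine computation on which the general degree theorem of [CSV] rests.

Two ideas are borrowed. Passing from lines to relations of rank two is due to Shelton and Vancliff [SV1, Lemma 2.5]; we prove the case we need in §3. The determinants in §4 follow the multilinearization method of Artin, Tate and Van den Bergh [ATV].

### Standard facts used

Besides the Jacobian criterion, we use the following.

**(F1)** If a matrix over a local ring has an invertible $r\times r$ minor, row and column operations bring it to the form $\operatorname{diag}(I_r,B)$. The entries of $B$ generate the ideal of $(r+1)\times(r+1)$ minors. If these minors vanish, then the kernel and image are direct summands, compatibly with base change.

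**(F2)** In a regular local ring, an ideal of height $c$ generated by $c$ elements has no embedded primes. This is Macaulay's unmixedness theorem [M, §17].

**(F3)** Smooth plane cubics and smooth complete intersections of two quadrics in $\mathbb P^3$ are irreducible of genus one. A smooth irreducible curve of type $(m,n)$ on a smooth quadric surface has degree $m+n$ and genus $(m-1)(n-1)$. See [H, Exercises II.8.4 and III.5.6].

## 2. The relations of rank two

The space $R$ consists of the matrices

$$
T=\begin{pmatrix}
d_1&0&-s&-ia\\
0&d_2&-ib&-t\\
s&b&d_3&0\\
a&t&0&d_4
\end{pmatrix},
\qquad d_1+d_3=\gamma t,\quad d_2+d_4=s .
$$

Let $X\subset\mathbb P(R)\cong\mathbb P^5$ be the zero scheme of the $3\times3$ minors of $T$.

### Six evident curves in $X$

For $n\le4$, let $R_n\subset R$ be the subspace on which row $n$ and column $n$ vanish. It has dimension three. The determinant of the remaining $3\times3$ block defines a plane cubic $C_n\subset\mathbb P(R_n)$:

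$$
\begin{array}{c|c|c}
n&R_n&C_n\\ \hline
1&d_1=s=a=0&\gamma t(t^2-d_2^2)-ib^2d_2=0\\
2&d_2=t=b=0&s(s^2-d_1^2)-ia^2d_1=0\\
3&d_3=s=b=0&\gamma t(t^2-d_2^2)+ia^2d_2=0\\
4&d_4=t=a=0&s(s^2-d_1^2)+ib^2d_1=0
\end{array}
$$

After rescaling coordinates, each is the smooth cubic $y^2z=x^3-xz^2$.

On the four-dimensional subspaces $R_5=\{a=b=0\}$ and $R_6=\{s=t=0\}$, the matrix $T$ splits into two $2\times2$ blocks. Their index sets are $\{1,3\},\{2,4\}$ for $R_5$, and $\{1,4\},\{2,3\}$ for $R_6$. Let $C_n\subset\mathbb P(R_n)$ be defined by the two block determinants. With $u=d_1-d_3$ and $v=d_2-d_4$, the equations are

$$
C_5:\quad u^2=4s^2+\gamma^2t^2,\ \ v^2=s^2+4t^2;
\qquad\qquad
C_6:\quad d_1d_2=ia^2=ib^2 .
$$

So $C_6$ consists of two smooth conics, in the planes $b=\pm a$. If $\gamma^2=16$, then $C_5$ consists of two smooth conics, in the planes $u=\pm2v$.

If $\gamma^2\ne16$, then $C_5$ is a smooth elliptic quartic. Indeed, the $2\times2$ minors of its Jacobian matrix
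$$2\begin{pmatrix}4s&\gamma^2t&-u&0\\ s&4t&0&-v\end{pmatrix}$$
are nonzero multiples of $st,su,sv,tu,tv,uv$. They vanish simultaneously only at the four coordinate points, and none of these lies on $C_5$.

All six curves lie in $X$. Their equations also show:

$(*)$ *Outside a finite set, each $C_n$ is smooth and two of $a,b,s,t$ are nonzero on it.*

### There is nothing else

**Lemma 1.** *As a set, $X=C_1\cup\dots\cup C_6$. Near any point at which at least two of $a,b,s,t$ are nonzero, $X$ coincides as a scheme with one of the $C_n$.*

*Proof.* Put the rows and columns in the order $1,3,2,4$. Then $T$ becomes

$$
\begin{pmatrix}
\delta_1&w_1&0&\lambda_4w_4\\
\lambda_1w_1&\delta_2&w_2&0\\
0&\lambda_2w_2&\delta_3&w_3\\
w_4&0&\lambda_3w_3&\delta_4
\end{pmatrix},
\qquad
\begin{aligned}
\delta&=(d_1,d_3,d_2,d_4),\\
w&=(-s,\,b,\,-t,\,a),\\
\lambda&=(-1,-i,-1,-i).
\end{aligned}
$$

Read indices modulo $4$ and put $\Delta_j=\delta_j\delta_{j+1}-\lambda_jw_j^2$. Let $m_{jl}$ be the minor of this matrix obtained by deleting row $j$ and column $l$. Then

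$$
\begin{aligned}
m_{21}&=w_1\Delta_3+\lambda_2\lambda_3\lambda_4\,w_2w_3w_4,
&\qquad m_{31}&=w_1w_2\delta_4+\lambda_3\lambda_4\,w_3w_4\delta_2,\\
m_{12}&=\lambda_1\,w_1\Delta_3+w_2w_3w_4,
& m_{13}&=\lambda_1\lambda_2\,w_1w_2\delta_4+w_3w_4\delta_2 .
\end{aligned}
$$

Each column of this display is a linear system in two quantities, with determinant
$$1-\lambda_1\lambda_2\lambda_3\lambda_4=2\ne0.$$
So those quantities lie in the ideal of $X$. Shifting all indices cyclically preserves the shape of the matrix and the product of the $\lambda_j$. Hence, on the scheme $X$,
$$
w_jw_{j+1}w_{j+2}=0,\qquad w_jw_{j+1}\delta_{j+3}=0,\qquad w_j\Delta_{j+2}=0
\qquad\text{for all } j. \tag{1}
$$

Now work in the local ring of $X$ at a closed point. There are three cases.

* *Some $w_j,w_{j+1}$ are units.* By (1), $w_{j+2}=w_{j+3}=\delta_{j+3}=0$, so row and column $j+3$ vanish. The remaining condition for rank at most two is the vanishing of the complementary determinant. Thus $X$ is locally one of $C_1,\dots,C_4$.

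* *Some $w_j,w_{j+2}$ are units.* By (1), $w_{j+1}=w_{j+3}=\Delta_j=\Delta_{j+2}=0$. Conversely, these equations make all $3\times3$ minors vanish. Thus $X$ is locally $C_5$ or $C_6$.

* *At most one $w_j$ is nonzero at the point.* The matrix at that point splits into three diagonal blocks. Its rank is at most two, so one block is zero. The point therefore lies on one of $C_1,\dots,C_4$. ∎

**Lemma 2.** *The scheme $X$ contains no line and no matrix of rank one, and it is reduced.*

*Proof.* The irreducible components of $X$ are curves of degree $2$, $3$ or $4$, so $X$ contains no line.

A matrix of rank one in $C_5$ or $C_6$ has a zero block. So any matrix of rank one in $X$ lies on some $C_n$ with $n\le4$. All its $2\times2$ minors vanish, so it is a singular point of that determinantal cubic. This is impossible because the cubic is smooth.

By (F1) with $r=2$, the curve $X\subset\mathbb P^5$ is therefore locally defined by four equations. By (F2), it has no embedded points. By Lemma 1 and $(*)$, it is smooth outside a finite set. Hence it is reduced. ∎

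## 3. From relations to lines

**Lemma 3.** *The map sending $T$ to the line $\{p: pT=0\}$ is an isomorphism of schemes $X\to\mathfrak L$.*

*Proof.* On $X$, the columns of the tautological matrix $T$ span a rank two subbundle of $V\otimes\mathcal O_X$, by Lemma 2 and (F1). This defines the stated morphism $X\to G$. Locally, $T$ is a nowhere vanishing section of the pullback of $\mathcal Q\otimes V$, and it is killed by $\varphi$. By Cramer's rule, the $8\times8$ minors of $\varphi$ pull back to zero. So the morphism factors through $\mathfrak L$.

Conversely, at a closed point of $\mathfrak L$, let $Q\subset V$ be the fibre of $\mathcal Q$. The kernel of $\varphi$ there is the nonzero space $R\cap(Q\otimes V)$. Its projectivization is a linear subspace of $X$, hence a point by Lemma 2. So $\varphi$ has rank seven at every closed point of $\mathfrak L$.

By (F1), the kernel of $\varphi|_{\mathfrak L}$ is a line subbundle of $R\otimes\mathcal O_{\mathfrak L}$. A local generator has its columns in $\mathcal Q$, so its $3\times3$ minors vanish. This defines a morphism $\mathfrak L\to X$.

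In both constructions $T\in\mathcal Q\otimes V$. An inclusion of subbundles of equal rank is an equality, so the columns of $T$ span $\mathcal Q$ and $T$ spans $\ker\varphi$. The two morphisms are therefore mutually inverse. ∎

## 4. Proof of the theorem

### Part (a)

By Lemmas 1–3, $\mathfrak L$ is reduced and is the union of the images of the $C_n$. It remains to write down these images.

For $p\in V^*$, define the line $\ell_n(p)$ as the span of two vectors, whenever both are nonzero:

* for $n\le4$, the vectors $e_n$ and $p-p_ne_n$;
* for $n=5$, the vectors $(p_1,0,p_3,0)$ and $(0,p_2,0,p_4)$;
* for $n=6$, the vectors $(p_1,0,0,p_4)$ and $(0,p_2,p_3,0)$.

By the block structure, the line of any $T\in C_n$ has the form $\ell_n(p)$. Also, a nonzero $T\in R_n$ lies in $C_n$ and has line $\ell_n(p)$ if and only if $pT=0$.

The map $T\mapsto pT$ on $R_n$ is given by a square matrix: its target is the span of the $x_j$ with $j\neq n$ if $n\le4$, and is $V$ if $n=5,6$. If $f_n(p)$ denotes its determinant, then
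$$\text{the image of } C_n \text{ is } \{\ell_n(p): f_n(p)=0\}. \tag{2}$$

The vectors $pr_1,\dots,pr_6$ are the rows of

$$
N(p)=\begin{pmatrix}
p_4&0&0&-ip_1\\
0&p_3&-ip_2&0\\
p_1&0&-p_3&0\\
0&p_2&0&-p_4\\
p_3&p_2&-p_1&0\\
\gamma p_1&p_4&0&-p_2
\end{pmatrix}.
$$

From this we read off each $f_n$, up to a nonzero constant. In the last column below, the unlisted Plücker coordinates are zero.

| $n$ | basis of $R_n$ | $f_n(p)$ | coordinates of $\ell_n(p)$ |
|---|---|---|---|
| 1 | $r_2,\ r_4,\ r_6-\gamma r_3$ | $p_2^3-p_2p_4^2+i\gamma p_3^2p_4$ | $(M_{12},M_{13},M_{14})=(p_2,p_3,p_4)$ |
| 2 | $r_1,\ r_3,\ r_5-r_4$ | $p_1^3-p_1p_3^2+ip_3p_4^2$ | $(M_{12},M_{23},M_{24})=(p_1,-p_3,-p_4)$ |
| 3 | $r_1,\ r_4,\ r_6$ | $p_4^3-p_2^2p_4+i\gamma p_1^2p_2$ | $(M_{13},M_{23},M_{34})=(p_1,p_2,-p_4)$ |
| 4 | $r_2,\ r_3,\ r_5$ | $p_3^3-p_1^2p_3+ip_1p_2^2$ | $(M_{14},M_{24},M_{34})=(p_1,p_2,p_3)$ |
| 5 | $r_3,\ r_4,\ r_5,\ r_6$ | $(p_1^2-p_3^2)(p_2^2-p_4^2)-\gamma p_1p_2p_3p_4$ | $(M_{12},M_{14},M_{23},M_{34})=(p_1p_2,\,p_1p_4,\,-p_2p_3,\,p_3p_4)$ |
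| 6 | $r_1,\ r_2,\ r_3,\ r_4$ | $p_1^2p_2^2+p_3^2p_4^2$ | $(M_{12},M_{13},M_{24},M_{34})=(p_1p_2,\,p_1p_3,\,-p_2p_4,\,-p_3p_4)$ |

For $n\le4$, the last column parametrizes a coordinate plane in $G$. For $n=5,6$, it is the Segre parametrization by $\mathbb P^1\times\mathbb P^1$ of the smooth quadric surface $G\cap\{M_{13}=M_{24}=0\}$, respectively $G\cap\{M_{14}=M_{23}=0\}$. In each case, substitution turns the last equation of $L_n$ into $\pm f_n=0$. By (2), the image of $C_n$ is $L_n$. ∎

### Part (b)

After rescaling coordinates, each of $L_1,\dots,L_4$ is again $y^2z=x^3-xz^2$.

We have
$$f_6=(p_1p_2+ip_3p_4)(p_1p_2-ip_3p_4),$$
and, when $\gamma=4\varepsilon$,
$$f_5=(p_1p_2-\varepsilon p_3p_4)^2-(p_1p_4+\varepsilon p_2p_3)^2 .$$
In each case the two factors are nonproportional, nondegenerate bilinear forms on the relevant $\mathbb P^1\times\mathbb P^1$. Their determinants are $\pm i$ for $f_6$ and $-2\varepsilon$ for $f_5$. So they define the stated smooth conics.

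Suppose $\gamma^2\ne16$. By Lemma 3, the reduced curve underlying $L_5$ is isomorphic to $C_5$, so it is smooth and irreducible of genus one. It lies in the divisor $f_5=0$, which has type $(2,2)$. By (F3), genus one forces it to have type $(2,2)$ itself. It is therefore the whole divisor and has degree four. It is nonplanar because plane sections have type $(1,1)$.

The components found are distinct, and their degrees sum to $4\cdot3+4+4=20$. ∎

### Part (c)

For $n\le4$, every line of $L_n$ passes through $e_n$. This proves the first assertion.

Let $p$ be any other point of the point scheme, so that the rows of $N(p)$ do not span $V$. Then $f_5(p)=f_6(p)=0$.

Each column of $N(p)$ contains nonzero multiples of three different coordinates of $p$. Since $p$ is not a coordinate point, no column is zero. If $f_n(p)\ne0$ for some $n\le4$, the row space would contain every $x_j$ with $j\ne n$, and also a vector with nonzero $x_n$-coefficient. It would then be all of $V$. Hence
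$$f_1(p)=\dots=f_6(p)=0.$$

Next, all coordinates of $p$ are nonzero. The equations $f_2=f_4=0$ give $p_1=0\Leftrightarrow p_3=0$, and $f_1=f_3=0$ give $p_2=0\Leftrightarrow p_4=0$. If $p_1=p_3=0$, then $p_2p_4\neq0$ and rows $1,2,4,5$ of $N(p)$ are independent. If $p_2=p_4=0$, then rows $1,2,3,6$ are independent. Both cases are impossible.

So all six lines $\ell_n(p)$ are defined. They contain $p$, and $\ell_n(p)\in L_n$ by (2). They are distinct because, by the table, they have different sets of nonzero Plücker coordinates. Finally, if a line $\ell_n(q)$ contains $p$, then its two spanning vectors are proportional to those of $\ell_n(p)$. So no other line of $\mathfrak L$ contains $p$. ∎

**Remark (comparison of statements).** In [ChV], the points in the second assertion of (c) are described as the points with $p_1=1$ at which the following vanish:
$$\rho_1=p_4^8-4p_4^4+\gamma^2,\qquad \rho_2=p_3^2-ip_3p_4^2-1,\qquad \rho_3=\gamma p_2-2ip_4^3+p_3p_4^5 .$$
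We check that the two descriptions agree. Put $p_1=1$, so that $\rho_2=-f_2$. When $\rho_2=0$,
$$i\rho_3=i\gamma p_2+p_4^3(1+p_3^2)=f_3+p_4f_6,\qquad (1+p_3^2)^2=p_3^2(4-p_4^4).$$
When also $\rho_3=0$, these give $\gamma^2f_6=p_3^2p_4^2\rho_1$. Thus every non-coordinate point of the point scheme is a zero of $\rho_1,\rho_2,\rho_3$. Conversely, at such a zero we have $p_3p_4\ne0$ and $f_6=0$. Substitution then shows that $N(p)$ kills the column vector $(1,\ ip_2p_3^{-2},\ p_3^{-1},\ -ip_4)$ given in [ChV], so $p$ is in the point scheme.
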